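# Top production near threshold at fourth order: the complete double logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cross section for $e^+e^-\to t\bar t$ near threshold is known to third order in non-relativistic perturbation theory. At fourth order only the cubic logarithm of the velocity is complete, because the next-to-next-to-leading logarithmic resummation lacks mixing contributions from soft and potential loops. We obtain the complete fourth-order double logarithm of the S-wave QCD contribution, in closed form and for all energies in the threshold region. We reduce the two-loop quarkonium Hamiltonian to a radial equation with a running $1/r^2$ potential, and compute the short-distance limit of the ultrasoft correction in the same scheme. The method reproduces the known third-order logarithms of the ground-state residue. For toponium the fourth-order correction to this residue is $\alpha_s^4(-17.78\ln^3\alpha_s-88.46\ln^2\alpha_s+\dots)$. We also give the result for the leptonic width of the $\Upsilon(1S)$.

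*Keywords:* top quark production, perturbative QCD, (P)NRQCD, renormalization group

## 1. Introduction

A scan of the top-antitop threshold at an $e^+e^-$ collider gives access to the mass, width and Yukawa coupling of the top quark. The process involves the scales $m$, $mv$ and $mv^2$ with $v\sim\alpha_s$, and is computed in a joint expansion in $\alpha_s$ and $v$. The third-order (N$^3$LO) QCD result is reviewed in [1] and documented in [2–4]. Its scale uncertainty is still several per cent [5].

Logarithms of $v$ are a large part of the corrections. At fourth order (N$^4$LO) the cubic logarithm follows from the next-to-leading logarithmic evolution of the production current [6,7]. The double logarithm belongs to the next order, NNLL. There the non-mixing terms [8], the ultrasoft mixing terms [9,10] and the spin-dependent terms [11] are known. Hoang and Stahlhofen [12] assembled the NNLL cross section and noted that the remaining soft and potential mixing terms are missing from order $\alpha_s^4\ln^2v$ on. Anzai, Moreno and Pineda [13] then obtained the potential running, and part of the soft running, of the spin-independent contact interaction. More recently Mishima, Sumino and Takaura [14] computed the full two-loop Hamiltonian. It contains the missing short-distance information, but in a different scheme.

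Here we use this Hamiltonian to complete the $\alpha_s^4\ln^2v$ term of the cross section. We derive all contributions to this term in one scheme, so that no conversion of partial results is needed. The main results are (27) and (32). The NNLL terms beyond fourth order, and the fourth-order single logarithm and constant, remain incomplete.

The paper is organized as follows. Section 2 sets up the effective theory and identifies the sources of logarithms. Section 3 treats the potential and ultrasoft corrections, combines them into the cross section, and describes checks. We summarize in Section 4.

## 2. Methods and techniques

### 2.1 Expansion near threshold

We write the vector-current contribution as

$$R=12\pi e_t^2\,\mathrm{Im}\,\Pi^{(v)},\qquad \Pi^{(v)}=\frac{N_c}{2m^2}\,\mathcal G(E),\tag{1}$$

where $m$ is the pole mass and $E=\sqrt s-2m$. The function $\mathcal G$ includes the matching coefficients of the currents. We choose $\mu\sim m\alpha_s$ and define

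$$L=\ln\frac m\mu,\qquad y=\sqrt{-mE},\qquad \lambda=\frac{mC_F\alpha_s(\mu)}{2y}.\tag{2}$$

At fixed $\lambda$ and $y/\mu$, the $n$th-order term $\mathcal G_n$ is a polynomial in $L$. We seek the $L^3$ and $L^2$ terms of $\mathcal G_4$.

Polynomials in $E$ are dropped throughout. They do not contribute for stable quarks, and for $E\to E+i\Gamma_t$ they must be combined with non-resonant production.

There are $n_l$ massless flavours and $n_h=1$ heavy flavour, and $T_F=1/2$. We use $x=\alpha_s/(4\pi)$ and

$$\beta_0=\tfrac{11}3C_A-\tfrac23n_l,\qquad \beta_1=\tfrac{34}3C_A^2-\tfrac{10}3C_An_l-2C_Fn_l,\qquad a_1=\tfrac{31}9C_A-\tfrac{10}9n_l .$$

### 2.2 Non-relativistic effective theory

In potential NRQCD the colour-singlet pair is described by $\mathbf p^2/m+V_s+\delta H+\Sigma(E)$. The singlet and octet static potentials are $V_s=-C_F\alpha_V/r$ and, through one loop, $V_o=(C_A/2-C_F)\alpha_V/r$. For the spin triplet, with momentum transfer $q$,

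$$\delta H=-\frac{\mathbf p^4}{4m^3}+\frac{\pi^2C_F}{mq}\,b-\frac{4\pi C_F}{q^2}\,\frac{\mathbf p^2+\mathbf p'^2}{2m^2}\,w+\frac{4\pi C_F}{m^2}\,d .\tag{3}$$

Single insertions of the spin-orbit and tensor potentials vanish in the S-wave. The ultrasoft self-energy is

$$\Sigma(E)=-\frac{2C_F}{3\pi}\int dk\,k^3\alpha_{us}(k)\;r^i\frac1{X+k}\,r^i,\qquad X=\frac{\mathbf p^2}m+V_o-E.\tag{4}$$

We renormalize it at a scale $\nu$ by subtracting pole terms that multiply the full operator $r^iX^3r^i$ in $n=3-2\epsilon$ dimensions. The potentials then obey [10,15]

$$\nu\partial_\nu(V_s+\delta H)=-\frac{2C_F}{3\pi}\,\alpha_s(\nu)\Big[1+\kappa\frac{\alpha_s(\nu)}{4\pi}\Big]\mathcal O,\qquad \kappa=\Big(\frac{94}9+\frac{4\pi^2}3\Big)C_A-\frac{10}9n_l .\tag{5}$$

Here $\mathcal O$ is $r^iX^3r^i$ taken between solutions of the singlet Schrödinger equation. On these, $Xr^i$ acts as $\Delta r^i-2\nabla^i/m$ with $\Delta=V_o-V_s$. One further commutator gives [10]

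$$\mathcal O=r^2\Delta^3+\frac1m\Big[(3n-1)\Delta^2+4\Delta r\Delta'+(\Delta+r\Delta')^2+4\Delta rV_s'\Big]+\frac2{m^2}\Big[\{\mathbf p^2,\Delta\}+\nabla^2V_o\Big].\tag{6}$$

At one loop the renormalized self-energy is $\frac{2C_F\alpha_s}{3\pi}r^iX^3[\ln\frac\nu{2X}+\frac56]r^i$. This equals (4) with power divergences dropped and with the cutoff

$$k<\nu e^{-\rho},\qquad \rho=\ln2-\tfrac56 .$$

By (5), the same holds at two loops with $\alpha_{us}(k)=\alpha_s(e^\rho k)(1+\kappa x)$, up to a constant times $\alpha_s^2\,r^iX^3r^i$. That constant affects $\mathcal G_4$ only at order $L$.

### 2.3 Sources of logarithms

We rely on the factorization and power counting that underlie the third-order calculation [3,4]. They have three consequences.

*(i) Short-distance constants.* We set $\nu=m$ and renormalize the currents at the scale $m$. Their coefficients are then power series in $\alpha_s(m)$. A change of regulator for the potential loops, or a field redefinition, changes the constants in these series. It can also change $d$ by a constant times $\alpha_s^3$, the first order at which potential loops in the scattering amplitude have a logarithmic ultraviolet divergence. We may therefore work in three dimensions and drop power divergences, provided we fix the current normalization through $\alpha_s^2$ from the known NNLO result. All other such constants affect $\mathcal G_4$ only at order $L$.

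*(ii) Terms that first appear at fourth order.* These are second iterations of the non-Coulomb potentials (including the tensor force), the $\mathbf p^6$, $1/m^3$ and $1/m^4$ terms, and further insertions of derivative currents. Their coefficients contain no $\ln m$ at this order, so they can produce $L^2$ only through nested divergences.

Divergences of potential loops are local. They renormalize either a current or the contact potential, and each first occurs at two loops. The derivative currents do not feed a further logarithm back into the leading current, because the equation of motion makes their matrix elements proportional to $E$. This leaves two nestings:

- Two successive divergences of the leading current. These exponentiate the two-loop anomalous dimension.
- The $\alpha_s^3$ divergence of $d$, followed by the mixing of $d$ into the current. This is included by evaluating the two-loop term of $d$ with the potential-loop factorization scale equal to $q$.

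*(iii) Ultrasoft terms.* The self-energy (4) starts at third order. Higher multipoles, magnetic couplings, insertions of $\delta H$ into $\Sigma$, and two-loop corrections to $V_o$ or to the dipole coupling start at fifth order.

## 3. Top-quark pair production near threshold at fourth order

### 3.1 Potentials

We first give the potentials with all factorization scales equal to $q$. With $\alpha_s=\alpha_s(q)$ and $\ell=\ln(q^2/m^2)$,

$$\begin{aligned}
\alpha_V&=\alpha_s(1+a_1x+\dots),\qquad w=\alpha_s(1+a_1x+\dots),\\
b&=\alpha_s^2\big(\tfrac12C_F-C_A+4x\,\hat b_2+\dots\big),\\
d&=\alpha_s\big[\tfrac23+x(d_{11}\ell+d_{10})+x^2(d_{22}\ell^2+d_{21}\ell+\dots)\big].
\end{aligned}\tag{7}$$

The omitted terms are independent of $\ell$. For $w$ this is explicit in [14]. For $b$ it holds because the kinetic operator is not renormalized. The one-loop contact terms are [3,16]

$$d_{11}=-\tfrac12C_A-\tfrac13C_F,\qquad d_{10}=\tfrac{98}{27}C_A+\tfrac23C_F-\tfrac{20}{27}n_l-\tfrac2{15}n_h .\tag{8}$$

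The unsubtracted two-loop term of $b$ is $\frac{\alpha_s^3}\pi[b_2-\frac2{3\epsilon}(C_A^2+2C_AC_F)]$, where [16]

$$b_2=-\big(\tfrac{101}{36}+\tfrac43\ln2\big)C_A^2+\big(\tfrac{65}{18}-\tfrac83\ln2\big)C_AC_F+\tfrac{49}{72}C_An_l-\tfrac19C_Fn_l .$$

Our scheme adds $C_F\alpha_s\mathcal O/(3\pi\epsilon)$. In momentum space the $1/m^2$ parts of this term are pure poles. The $1/m$ part of (6) is

$$\frac{2\pi^2\alpha_s^2}{mq}\,(1+2\epsilon\ln2)\big[C_A^2(1+\tfrac\epsilon2)+2C_AC_F(1-2\epsilon)\big].$$

Hence

$$\hat b_2=-\tfrac{89}{36}C_A^2+\tfrac{17}{18}C_AC_F+\tfrac{49}{72}C_An_l-\tfrac19C_Fn_l .\tag{9}$$

The coefficient of $\alpha_sx^2$ in $d$ is $C_1+\mathbf S^2C_2$ with $\mathbf S^2=2$. Here $C_1$ and $C_2$ are given in Eqs. (44) and (46) of [14]. Let $L_m=\ln(m^2/\bar\mu^2)$, with $\bar\mu$ the single factorization scale used there. The logarithmic parts are

$$\begin{aligned}
C_1={}&\ell^2\big[-\tfrac{193}{18}C_A^2-\tfrac{11}9C_AC_F+\tfrac{13}9C_An_l-\tfrac29C_Fn_l\big]\\
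&+\ell\big[-\tfrac{304+14\pi^2}9C_A^2+\tfrac{146+13\pi^2}9C_AC_F-2\pi^2C_F^2+\tfrac{637}{54}C_An_l-\tfrac{340}{27}C_Fn_l-\tfrac{17}{18}C_An_h\big]\\
&+L_m\big[-\tfrac{208+16\pi^2}9C_A^2+\tfrac{416-13\pi^2}9C_AC_F-4\pi^2C_F^2+\tfrac{40}9C_An_l-\tfrac{80}9C_Fn_l\big],\\[4pt]
C_2={}&\ell^2\big[\tfrac{38}9C_A^2-\tfrac59C_An_l\big]+\ell\big[\big(\tfrac{256}{27}-\tfrac{4\pi^2}9\big)C_A^2-\tfrac{46}9C_AC_F-\tfrac{82}{27}C_An_l+\tfrac{16}9C_Fn_l\big]\\
&+L_m\,\pi^2\big[\tfrac83C_AC_F+\tfrac43C_F^2\big].
\end{aligned}\tag{10}$$

At $\bar\mu=q$ we have $L_m=-\ell$. The poles of [14] and our subtraction terms then contain no $\ln m$, so they change only the constant. Annihilation of the colour-singlet spin-triplet state starts at two loops and is finite [17], so it too adds only a constant. Therefore

$$\begin{aligned}
d_{22}&=-\tfrac{41}{18}C_A^2-\tfrac{11}9C_AC_F+\tfrac13C_An_l-\tfrac29C_Fn_l,\\
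d_{21}&=\big(\tfrac{224}{27}-\tfrac{2\pi^2}3\big)C_A^2-\tfrac{362+22\pi^2}9C_AC_F-\tfrac{2\pi^2}3C_F^2+\tfrac{23}{18}C_An_l-\tfrac4{27}C_Fn_l-\tfrac{17}{18}C_An_h .
\end{aligned}\tag{11}$$

### 3.2 Potential corrections to the correlation function

We now reduce (3) to a local radial potential. Reductions of this kind, and the solvable $1/r^2$ problem, were used at NNLO in [18,19]. Here the logarithmic dependence of the coefficients must be kept.

A dot denotes $\partial/\partial\ln r$ at fixed $\nu$, and all coefficients are evaluated at $q=e^{-\gamma_E}/r$. Each dot costs a power of $\alpha_s$ or removes a logarithm, so second derivatives can be neglected in the non-Coulomb terms. To this accuracy the Fourier transforms are

$$\frac{4\pi f}{q^2}\to\frac fr,\qquad \frac{2\pi^2f}{q}\to\frac f{r^2},\qquad 4\pi f\to-\nabla^2\frac fr .$$

In the kinetic and $w$ terms we replace $\mathbf p^2$ by $m(E-V_s)$.

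The reduced radial function obeys $u''=Qu$ with $Q=m(V_s-E)$, which implies $(u^2)'''=4Q(u^2)'+2Q'u^2$. The contact term contributes $-\frac{C_F}{m^2}\int dr\,u^2d''/r$. We write $d''/r=\xi'''$, which is solved by $\dot\xi-2\xi=d$, that is, $\xi=-d/2-\dot d/4$. Integration by parts gives

$$\int dr\,\xi'''u^2=\int dr\,(4\xi'Q+2\xi Q')\,u^2 .\tag{12}$$

Surface terms at the origin are of the type covered by (i). Collecting all terms, we obtain

$$-\frac{u''}m+\Big[-\frac{C_F}r\Big(\alpha_V+\eta\frac Em\Big)+\frac g{mr^2}\Big]u=\Big(E+\frac{E^2}{4m}\Big)u,\tag{13}$$

with $\eta=\frac12\alpha_V+w+2\dot d$ and

$$g=\tfrac12C_Fb-C_F^2\Big[\tfrac14\alpha_V^2+(w-d)\alpha_V+d\,\dot\alpha_V+\tfrac32\dot d\,\alpha_V\Big].\tag{14}$$

Write the decaying solution as $u=u_S+Mu_R$, with $u_S\to1$ and $u_R\to r$ at small $r$. The Green function at the origin is then $mM/(4\pi)$. A perturbation $\delta V$ changes $M$ by $-m\int dr\,u^2\delta V$. Its only logarithmic divergence that is not a polynomial in $E$ is $-2M\int g\,dr/r$. Distances between $1/m$ and $1/\mu$ thus contribute the factor $\exp(-2\int_\mu^m g\,dq/q)$.

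For constant coefficients, (13) is Whittaker's equation with angular momentum $\sigma=g+O(g^2)$. Normalizing the two small-$r$ solutions at $q=\mu$ gives

$$M=2y\Big(\frac{2y}{\mu e^{\gamma_E}}\Big)^{2\sigma}\frac{\Gamma(-1-2\sigma)\,\Gamma(1+\sigma-\lambda)}{\Gamma(1+2\sigma)\,\Gamma(-\sigma-\lambda)} ,\tag{15}$$

where $y$ and $\lambda$ include the $E/m$ corrections of (13). Define $c=mC_F\alpha_s$ and $\Psi=\ln(2y/\mu)+\gamma_E+\psi(1-\lambda)$. Expanding (15) gives the Coulomb Green function $G_0$, the coefficient $G_g$ of $g$, and $G_c=\alpha_s\partial G_0/\partial\alpha_s$:

$$\begin{aligned}
G_0&=-\frac m{4\pi}\,(y+c\Psi),\\
G_g&=-\frac m{4\pi}\big[2y(\Psi-1)+c\,\Psi(\Psi-2)\big],\\
G_c&=-\frac{mc}{4\pi}\big[\Psi-\lambda\psi'(1-\lambda)\big].
\end{aligned}\tag{16}$$

The same reduction turns $\mathcal O$ into a radial potential with a term $g_{\mathcal O}/(mr^2)$. With $\Delta=C_A\alpha_V/(2r)$, the $1/m$ bracket, the anticommutator and the Laplacian in (6) contribute, in this order,

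$$C_A^2\alpha_V(\alpha_V+\dot\alpha_V)+2C_AC_F\alpha_V(\alpha_V-\dot\alpha_V),\qquad 2C_AC_F\alpha_V^2,\qquad C_F(2C_F-C_A)\alpha_V\big(\alpha_V-\tfrac52\dot\alpha_V\big).$$

Their sum is

$$g_{\mathcal O}=P_0\alpha_V^2+P_1\alpha_V\dot\alpha_V,\qquad P_0=(C_A+C_F)(C_A+2C_F),\qquad P_1=C_A^2+\tfrac12C_AC_F-5C_F^2 .\tag{17}$$

### 3.3 Ultrasoft correction

The complete third-order ultrasoft correction is known numerically [20]. We need only its large-$k$ limit, but in the scheme of Section 3.2.

Let $D=mC_A\alpha_s/2$ and $K^2=mk$. Up to power divergences, $k^3/(X+k)$ equals $kX^2/(X+k)$. Eq. (4) therefore gives

$$\delta M=\frac{2C_F}{3\pi}\int dk\,k\,\alpha_{us}(k)\,f(K),\qquad f(K)=\int_0^\infty dr\,\chi\,(\mathcal L+K^2)^{-1}\chi ,\tag{18}$$

where

$$\mathcal L=-\partial_r^2+\frac2{r^2}+\frac{D-c}r+y^2,\qquad \chi=\mathcal L(ru)=Du+\frac{2u}r-2u' .$$

Logarithms come from the $K^{-4}$ term of $f$. We compute it for fixed coupling and split the integral at $r_0$, with $1/K\ll r_0\ll1/|y|$.

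**Outer region.** For $r>r_0$ the resolvent can be expanded, and the $K^{-4}$ coefficient is $-\int\chi\mathcal L\chi$. We have

$$\mathcal L\chi=\Big[\frac{4D+2c}{r^2}+\frac{D^2}r\Big]u-\frac{2D}ru' .$$

Differentiation then shows that $\chi\mathcal L\chi=\hat O u^2-\mathcal B'$, with

$$\begin{aligned}
\hat O&=\frac{D^3-4Dy^2}r+\frac{2(c+D)(c+2D)}{r^2},\\
\mathcal B&=\Big[\frac{4D+2c}{r^2}+\frac{2(D^2-c^2)}r+2cy^2\Big]u^2-\frac{4D}r\,uu'-2c\,u'^2 .
\end{aligned}\tag{19}$$

The function $\hat O$ is $m^3$ times the reduced form of $\mathcal O$ found above. The outer region gives $-\int_{r_0}^\infty\hat Ou^2dr-\mathcal B(r_0)$.

In the terms localized at small $r$ we need only the part linear in $M$. The part without $M$ is a polynomial in $E$, and the $M^2$ part is power suppressed. The small-$r$ solutions are

$$u_R=r-\tfrac c2r^2+\tfrac{c^2+2y^2}{12}r^3+\dots,\qquad u_S=1-c\,u_R\ln r+\big(\tfrac{y^2}2-\tfrac{3c^2}4\big)r^2+\dots$$

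The coefficient of $M$ in $-\mathcal B(r_0)$ is thus

$$-\frac{4(c+D)}{r_0}-4D^2-4cD+2c^2 .\tag{20}$$

**Inner region.** For $r<r_0$ we have $\chi=\chi_S+M\chi_R$, with

$$\chi_S=\frac2r+2c+D+O(r\ln r),\qquad \chi_R=(c+D)\,r-\Big(\frac{cD}2+\frac{c^2+2y^2}3\Big)r^2+\dots$$

By Green's identity the two cross terms add up to twice $\int_0^{r_0}\chi_S(\mathcal L+K^2)^{-1}\chi_R$, plus a surface term. The $K^{-4}$ coefficient of the surface term is

$$(\chi_S'\chi_R-\chi_R'\chi_S)(r_0)=-\frac{4(c+D)}{r_0}+4y^2-D^2 .\tag{21}$$

Let $\zeta(z)=[1-(1+z)e^{-z}]/z$. The free resolvent $(-\partial_r^2+2/r^2+K^2)^{-1}$ acts as

$$\frac1r\mapsto\frac{\zeta(Kr)}K,\qquad r\mapsto\frac r{K^2}-\frac{2\zeta(Kr)}{K^3},\qquad r^2\mapsto\frac{r^2}{K^2}.$$

With $\Lambda=\ln(Kr_0)+\gamma_E$, the required integrals are

$$\int_0^{Kr_0}\zeta\,dz=\Lambda-1,\qquad \int_0^\infty\zeta^2\,\frac{dz}z=\ln2-\frac12 .$$

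By dimensional analysis, at most one insertion of $(D-c)/r$ contributes at order $K^{-4}$. Twice the inner integral therefore has the coefficient

$$2(c+D)\Big[\frac4{r_0}-2(2c+D)(\Lambda-1)-2(D-c)(\Lambda-2\ln2)\Big].\tag{22}$$

**Sum.** The $1/r_0$ terms cancel between (20), (21) and (22), and $\ln r_0$ cancels against the outer integral. Setting $\Lambda=0$, we find

$$f(K)\Big|_{K^{-4}}=-\int_{e^{-\gamma_E}/K}^\infty dr\,\hat Ou^2+M\big(4y^2+m^2\alpha_s^2B\big),\tag{23}$$

$$B=-\tfrac14C_A^2+4C_AC_F+10C_F^2+2(C_A^2-4C_F^2)\ln2 .$$

With a running coupling, $\hat O$ is replaced by the reduced form of (6), whose $1/r^2$ term is (17). The coupling in the last term is evaluated at the scale $K$. Corrections to that term are constants of order $\alpha_s^3$, and enter $\mathcal G_4$ only at order $L$.

We insert (23) into (18) and interchange the integrations. At given $q$, the first term involves gluon energies $q^2/m<k<me^{-\rho}$. By (5) it evolves the potentials from $\nu=m$ to

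$$\nu_q=e^\rho q^2/m .$$

This is the familiar correlation of the soft and ultrasoft scales [6,21], here with its constant fixed. The second term of (23) changes the normalization:

$$\delta\ln M=\frac{2C_F}{3\pi}\int_{\mu^2/m}^m\frac{dk}k\,\alpha_s(k)\Big[B\,\alpha_s^2(\sqrt{mk})-\frac{4E}m\Big].\tag{24}$$

### 3.4 Anomalous dimension, $\gamma_{21}$

The energy-independent logarithms combine into the factor $\exp\int_\mu^m\gamma(q)\,dq/q$, where

$$\gamma(q)=-2g(q;\nu_q)+\frac{4C_F}{3\pi}\,B\,\alpha_s(q^2/m)\,\alpha_s^2(q).\tag{25}$$

We expand this in $\alpha_s=\alpha_s(q)$. To the required order $\dot\alpha_V=2\beta_0\alpha_sx$. The derivative $\dot d$ is taken at fixed $\nu$, so it equals $-2\,\partial/\partial\ell$ of the expression in (7), plus $\nu\partial_\nu d=-\frac{16}3(C_F-\frac12C_A)\alpha_sx$. This gives

$$\dot d=\alpha_s\big[x\big(\tfrac43\beta_0+\tfrac{11}3C_A-\tfrac{14}3C_F\big)+4x^2\ell\,(\beta_0d_{11}-d_{22})\big].$$

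Eq. (14) then yields

$$g(q;q)=C_F\alpha_s^2\big[-\tfrac12C_A-\tfrac13C_F+x(C_Fd_{11}\ell+g_{10})+C_Fx^2(d_{22}\ell^2+\bar d\,\ell)\big],$$

with

$$g_{10}=2\hat b_2-C_F\big(\tfrac{11}6a_1+\tfrac{10}3\beta_0+\tfrac{11}2C_A-7C_F-d_{10}\big),\qquad \bar d=d_{21}+(a_1-8\beta_0)d_{11}+6d_{22}.$$

Integrating (5) over $t=\ln(\nu_q/q)=\ell/2+\rho$ gives

$$g(q;\nu_q)-g(q;q)=-\tfrac83C_F\alpha_s^2x\,\big[P_0+2x(a_1P_0+\beta_0P_1)\big]\big[(1+\kappa x)t-\beta_0xt^2\big].$$

Finally, $\alpha_s(q^2/m)=\alpha_s(1-\beta_0x\ell+\dots)$. We write

$$\gamma=C_F\alpha_s^2\big[\gamma_0+x(\gamma_{11}\ell+\gamma_{10})+x^2(\gamma_{22}\ell^2+\gamma_{21}\ell+\text{const})\big]$$

and read off

$$\begin{aligned}
\gamma_0&=C_A+\tfrac23C_F,\qquad \gamma_{11}=-2C_Fd_{11}+\tfrac83P_0,\qquad \gamma_{10}=-2g_{10}+\tfrac{16}3(\rho P_0+B),\\
\gamma_{22}&=-2C_Fd_{22}-\tfrac43\beta_0P_0,\\
\gamma_{21}&=-2C_F\bar d+\tfrac{16}3\big[(\tfrac12\kappa+a_1)P_0+\beta_0(P_1-\rho P_0-B)\big].
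\end{aligned}$$

With $Y=C_A^2+C_AC_F-2C_F^2$, the explicit values are

$$\begin{aligned}
\gamma_{11}&=\tfrac83C_A^2+9C_AC_F+6C_F^2,\\
\gamma_{10}&=\tfrac{37}9C_A^2+\tfrac{1216}{27}C_AC_F+\tfrac{262}9C_F^2-\big(\tfrac{49}{18}C_A+\tfrac{178}{27}C_F\big)n_l+\tfrac4{15}C_Fn_h+16Y\ln2,\\
\gamma_{22}&=-\tfrac{44}9C_A^3-\tfrac{91}9C_A^2C_F-\tfrac{22}3C_AC_F^2+\big(\tfrac89C_A^2+2C_AC_F+\tfrac{20}9C_F^2\big)n_l ,
\end{aligned}\tag{26}$$

and the coefficient that completes the double logarithm is

$$\boxed{\begin{aligned}
\gamma_{21}={}&\Big(\frac{2348}{27}+\frac{32\pi^2}9\Big)C_A^3+\Big(\frac{2807}{27}+12\pi^2\Big)C_A^2C_F+\Big(12\pi^2-\frac{814}9\Big)C_AC_F^2+\frac{4\pi^2}3C_F^3\\
&-\Big(\frac{440}{27}C_A^2+\frac{229}9C_AC_F-\frac{956}{27}C_F^2\Big)n_l+\frac{17}9C_AC_Fn_h-16\beta_0Y\ln2 .
\end{aligned}}\tag{27}$$

### 3.5 Fourth-order cross section

From now on $\alpha_s=\alpha_s(\mu)$. The large logarithms are contained in

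$$\mathcal G=H\,e^{\Phi}\,N(E)\,\frac m{4\pi}M(E),\qquad \Phi=\int_\mu^m\frac{dq}q\,\gamma(q),\tag{28}$$

$$N(E)=1-\frac Em\Big[\frac56+\frac{8C_F}{3\pi}\int_{\mu^2/m}^m\frac{dk}k\,\alpha_s(k)\Big].$$

Here $M$ is computed from (13) with $\nu\sim\mu^2/m$ and is normalized at $q=\mu$. The constant $5/6$ follows from the Born cross section, which is proportional to $v(3-v^2)$.

The hard factor $H=1+H_1\alpha_s(m)+H_2\alpha_s^2(m)+\dots$ is fixed by the NNLO residue of the ground state. Define $Z_1$ by $\mathcal G\to Z_1/(E_1-E)$, with $Z_1^{\rm LO}=(mC_F\alpha_s)^3/(8\pi)$ and $E_1=-mC_F^2\alpha_s^2/4$ at leading order. For $\mu=mC_F\alpha_s$, the pole of (15) at $\lambda=1+\sigma$ multiplies $Z_1^{\rm LO}$ by

$$\Big(\frac{\alpha_V}{\alpha_s}\Big)^3N(E_1)\Big[1+\Big(\frac{5\eta}{\alpha_s}-\frac12\Big)\frac{E_1}m-4g\Big].\tag{29}$$

The non-Coulomb NNLO term of (29) is $\alpha_s^2(2C_AC_F-\frac5{24}C_F^2)$. In the $\overline{\rm MS}$ scheme, Eqs. (2) and (5) of [22] give $\alpha_s^2(\frac94C_AC_F+\frac{113}{72}C_F^2)$ for the same term, multiplying the squared matching coefficient $c_v^2(m)$. Hence

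$$H=c_v^2(m)\big[1+\alpha_s^2(m)\big(\tfrac14C_AC_F+\tfrac{16}9C_F^2\big)\big],\tag{30}$$

where [23]

$$c_v(m)=1-2C_F\frac{\alpha_s(m)}\pi+(-44.551+0.4074\,n_l)\frac{\alpha_s^2(m)}{\pi^2}+\dots$$

In particular $H_1=-4C_F/\pi$.

Integrating $\gamma$ with the two-loop running coupling gives $\Phi=\sum\Phi_{nj}\alpha_s^nL^j$:

$$\begin{aligned}
\Phi=C_F\alpha_s^2\Big\{&\gamma_0L+x\big[\gamma_{10}L-(2\beta_0\gamma_0+\gamma_{11})L^2\big]\\
&+x^2\big[(4\beta_0^2\gamma_0+2\beta_0\gamma_{11}+\tfrac43\gamma_{22})L^3-(2\beta_1\gamma_0+3\beta_0\gamma_{10}+\gamma_{21})L^2+O(L)\big]\Big\}.
\end{aligned}$$

Let $\bar\beta_0=\beta_0/(2\pi)$ and $\bar\beta_1=\beta_1/(8\pi^2)$. Expressing $\alpha_s(m)$ through $\alpha_s$, the coefficients $A_{nj}$ of $\alpha_s^nL^j$ in $He^\Phi$ are

$$\begin{aligned}
A_{32}&=\Phi_{32}+H_1\bar\beta_0^2,\qquad A_{43}=\Phi_{43}-H_1\bar\beta_0^3,\\
A_{42}&=\Phi_{42}+\tfrac12\Phi_{21}^2+H_1\big(\Phi_{32}-\bar\beta_0\Phi_{21}+\tfrac52\bar\beta_0\bar\beta_1\big)+3H_2\bar\beta_0^2 .
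\end{aligned}\tag{31}$$

It remains to collect the double logarithms in $N$ and $M$. The integral in $N$ equals $2\alpha_sL$ and has no $\alpha_s^2L^2$ term. Evolving the potentials from $\nu=\mu$ to $\mu^2/m$ with (5) gives

$$\delta\alpha_V=-\frac{C_A^3\alpha_s^4}{12\pi}(L+\beta_0xL^2),\qquad \delta\eta=-\frac{4C_A\alpha_s^2}{3\pi}(L+\beta_0xL^2).$$

To leading-logarithmic accuracy $g=-\gamma/2$ at $\ell=-2L$, so

$$\delta g=C_F\alpha_s^2(\gamma_{11}xL-2\gamma_{22}x^2L^2).$$

These three shifts multiply $G_c/\alpha_s$, $EG_c/(m\alpha_s)$ and $G_g$, respectively. We arrive at

$$\boxed{\begin{aligned}
\mathcal G_4={}&\alpha_s^4\big(A_{43}L^3+A_{42}L^2\big)G_0+\alpha_s^3A_{32}L^2\,\delta_1G\\
&-\frac{\alpha_s^4L^2}{16\pi^2}\Big[2C_F\gamma_{22}\,G_g+\frac{\beta_0C_A}3\Big(C_A^2-\frac{4C_F^2}{\lambda^2}\Big)G_c\Big]+O(L).
\end{aligned}}\tag{32}$$

Here $\delta_1G$ is the known single insertion of the one-loop Coulomb potential [4], and the other functions are given in (16). With (1), this is the fourth-order cross section up to single logarithms. For SU(3) the coefficients are:

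| $n_l$ | $H_2$ | $\gamma_{22}$ | $\gamma_{21}$ | $A_{32}$ | $A_{43}$ | $A_{42}$ |
|---|---|---|---|---|---|---|
| 5 | −3.734 | −192.69 | 4421.78 | −16.35 | 17.78 | −67.60 |
| 4 | −3.817 | −212.64 | 4537.45 | −17.36 | 20.63 | −80.59 |

### 3.6 Further results

#### 3.6.1 Ground-state residue

The residue $Z_1$ controls the height of the top threshold peak and the leptonic width of the $\Upsilon(1S)$. For $\mu=mC_F\alpha_s$ we have $L=-\ln(C_F\alpha_s)$. The relative NLO Coulomb correction is $\alpha_s\delta_1$, with $\delta_1=[3a_1+2\beta_0(2-\pi^2/3)]/(4\pi)$ [22]. From (29), the coefficient of $\alpha_s^4L^2$ in $Z_1/Z_1^{\rm LO}$ is

$$A_{42}+A_{32}\,\delta_1+\frac{8C_F\gamma_{22}-\beta_0C_A\big(C_A^2-\frac{20}3C_F^2\big)}{16\pi^2}.$$

Up to single logarithms, the fourth-order terms of $Z_1/Z_1^{\rm LO}$ are

$$\begin{aligned}
t\bar t\ (n_l=5):&\quad \alpha_s^4(17.78L^3-73.12L^2)=\alpha_s^4(-17.78\ln^3\alpha_s-88.46\ln^2\alpha_s+\dots),\\
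b\bar b\ (n_l=4):&\quad \alpha_s^4(20.63L^3-89.21L^2)=\alpha_s^4(-20.63\ln^3\alpha_s-107.02\ln^2\alpha_s+\dots).
\end{aligned}\tag{33}$$

For top quarks, $\alpha_s=0.141$ and $L=1.67$. The $L^3$ and $L^2$ terms are then $+3.3\%$ and $-8.1\%$ of $Z_1^{\rm LO}$. The coefficient $d_{21}$, which contains the previously missing information, accounts for $-0.6\%$. This split depends on the scheme, but it is consistent with the expectation of [12] that soft mixing is small. Since $L$ is not large, (33) should not be read as an estimate of the full fourth-order correction.

#### 3.6.2 Checks

No third-order result for the residue was used above, so its logarithms test the whole construction. From (28)–(30), the coefficient of $\alpha_s^3L$ in $Z_1/(Z_1^{\rm LO}c_v^2(m))$ is

$$C_F\gamma_0\delta_1+\frac1\pi\Big[C_F\Big(\frac{\gamma_{10}}4-\gamma_{11}\Big)-\frac{C_A^3}4+\frac53C_AC_F^2+\frac43C_F^3-\beta_0\Big(\frac{C_AC_F}4+\frac{16}9C_F^2\Big)\Big].\tag{34}$$

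This equals $-\mathcal C_1/\pi$, with $\mathcal C_1$ from Eq. (6) of [22] at $S=1$, in every colour structure. The double logarithm $\Phi_{32}$ agrees with Eq. (5) there. Including $c_v^2$, the third-order logarithms are

$$-16.35\ln^2\alpha_s-9.79\ln\alpha_s\quad(n_l=5),\qquad -17.36\ln^2\alpha_s-14.33\ln\alpha_s\quad(n_l=4),$$

in agreement with [23] and [24]. This tests the ultrasoft constant $B$, the scale $\nu_q$, the derivative terms in (14), and the inputs (8), (9) and (30).

The two-loop inputs can be tested against each other. The coefficient of $L_m$ in $C_1$ equals

$$\tfrac83\big(C_F-\tfrac12C_A\big)(2a_1+\kappa)-\pi^2C_F(5C_A+4C_F).$$

The first term is what (5) requires of the unsubtracted potential. One $a_1$ comes from the evolution and the other from the subtraction term. The remainder is the potential-loop divergence. As it should, it contains neither $C_A^2$ nor $n_l$.

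Finally, $\partial G_g/\partial\ln\mu=-2G_0$. Independence of $\mu$ at order $\alpha_s^4L^2$ therefore requires $3A_{43}+3\bar\beta_0A_{32}=C_F\gamma_{22}/(4\pi^2)$, which (31) satisfies.

## 4. Summary

We have determined the complete fourth-order double logarithm in the S-wave QCD contribution to top-pair production near threshold. It is the first term at which the existing NNLL resummation is incomplete. The result (32) holds throughout the threshold region and involves only digamma functions and the NLO Green function, so it can be added directly to the third-order prediction in the pole scheme. It also extends the perturbative series for the $\Upsilon(1S)$ leptonic width.

The derivation combines the published two-loop Hamiltonian with a radial equation in which all non-Coulomb potentials are local, and with an analytic evaluation of the ultrasoft correction at short distances. The fourth-order single logarithm requires in addition the unknown three-loop $1/m$ potential. Completing NNLL to all orders requires the full two-loop running of the NRQCD coefficients that enter the contact potential.
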